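\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\ol}{\overline}

\title[Closure relations for spherical subgroups]{Closure relations for orbits of spherical subgroups on the flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colarusso and Evens proved that the closure ordering on the orbits of a Borel subgroup $B_{n-1}$ of $GL(n-1)$ or $SO(n-1)$ on the flag variety of $GL(n)$ or $SO(n)$ is the standard order of Richardson and Springer for an extended monoid action. We determine the closure ordering for every spherical subgroup $H$ of a complex reductive group $G$, with no hypothesis on minimal orbits. It is given by directed paths of torus-stable curves in a regular compactification of $G/H$. When $H$ lies in a Borel subgroup, we write this graph down in terms of roots, which solves a problem left open by Gandini and Pezzini. For $B_{n-1}\subset SO(n)$, we show that the ordering is induced by a product of two Bruhat orders. We also show that the Richardson--Springer conditions do not always characterize the closure ordering, which disproves a conjecture of Timashev.
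\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group with flag variety $\B=G/B$, and let $H\subset G$ be a spherical subgroup, so that $H$ has finitely many orbits on $\B$. In this paper, we determine the closure ordering on $H\backslash\B$. Richardson and Springer \cite{RS} did this for symmetric subgroups by means of a monoid action. Their recursion applies when the orbits that are minimal for this action are closed, which often fails. In \cite{CE}, Colarusso and Evens treat the case where $G=GL(n)$ or $SO(n)$ and $H=B_{n-1}$ is a Borel subgroup of $GL(n-1)$ or $SO(n-1)$. They extend the monoid by the simple roots of the smaller group, prove that the minimal orbits are then points, and conclude that the closure ordering is the standard order.

More is known in the general linear case. Building on Magyar's work \cite{Ma}, Colarusso and Evens showed in \cite{CE24} that the ordering is the product Bruhat order on certain pairs of permutations, called Shareshian pairs. They extended this in \cite{CE26} to the stabilizer in $B$ of any line. At the end of \cite[Section 2]{CE24}, they report that they have found no orthogonal analogue. The groups $B_{n-1}$ are \emph{strongly solvable}, meaning that they lie in a Borel subgroup of $G$. Gandini and Pezzini \cite{GP} parametrized the orbits of all strongly solvable spherical subgroups, and stated the description of their closure ordering as an open problem. For arbitrary $H$, Timashev conjectured that the closure ordering is the only partial order compatible with the monoid action and with dimension \cite[\S 6]{Ti}.

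In more detail, our results are as follows. Let $X$ be a regular compactification of $G/H$, and let $T\subset B$ be a maximal torus. A generic dominant cocharacter orients the $T$-stable curves of $X$, giving a directed graph $\Gamma$ on the finite set $X^T$. By Brion and Luna \cite{BL}, the orbits correspond to certain vertices of $\Gamma$. We prove that the closure in $X$ of every $B$-orbit of $G/H$ is a union of Bia{\l}ynicki-Birula cells (Theorem \ref{thm:cells}). We deduce that \emph{one orbit lies in the closure of another if and only if $\Gamma$ has a directed path from the vertex of the second to the vertex of the first} (Theorem \ref{thm:main}). For $H=B$, this is Chevalley's description of the Bruhat order by reflections. For every strongly solvable $H$, we compute these paths from the root system and one integer matrix attached to $H$ (Theorem \ref{thm:solv}). This answers the question of \cite{GP}.

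We then return to the setting of \cite{CE}. For $G=SO(n)$, we attach to each $B_{n-1}$-orbit an element of the Weyl group of $SO(n)$ and an element of the Weyl group of $SO(n+1)$. We prove that the closure ordering is the product Bruhat order on these pairs (Theorem \ref{thm:ortho}). This replaces the recursion of \cite{CE} by two direct comparisons. For $G=GL(n)$, we show that Timashev's conjecture holds for $B_{n-1}$, so that the roots of $G$ alone characterize the ordering (Proposition \ref{p:unique}). For $G=SO(5)$, we show that the conjecture is false (Theorem \ref{thm:counter}).

The closest precedent for Theorem \ref{thm:cells} is Springer's cell decomposition of large Schubert varieties in the wonderful compactification of an adjoint group \cite{Sp}. Our proof combines Brion's theorem on proper intersections \cite{Br98} with a dimension inequality that goes back to Kirwan \cite{Ki}. The toric variety of Section \ref{s:solv} is the one in Luna's classification of strongly solvable wonderful subgroups, as presented by Avdeev \cite[\S 4]{Av}. We include proofs of the forms in which these results are used. For general $H$, our answer is expressed through the fixed points and curves of $X$, and we do not give a rule that reads $\Gamma$ off from the spherical system of $H$. We also leave open whether the monoid action determines the closure ordering by some rule other than the conjectured one.

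The paper is organized as follows. Section \ref{s:prelim} recalls regular embeddings and their cells. Section \ref{s:closure} treats arbitrary spherical subgroups, and Section \ref{s:solv} treats strongly solvable ones. Section \ref{s:monoid}, which is independent of these two, contains the results on the monoid action and on $B_{n-1}$. Section \ref{s:graphs} gives examples.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
All varieties are complex. We write $B=TU$, and $B^-$ for the opposite Borel subgroup. We denote the positive roots by $\Phi^+$, the simple roots by $\Pi$, and the Weyl group by $W$, with longest element $w_0$ and representatives $\dot w$. The root subgroups are $U_\beta$, and the minimal parabolic subgroups are $P_\alpha\supset B$ for $\alpha\in\Pi$.

The map $HgB/B\mapsto Bg^{-1}H/H$ identifies $H\backslash\B$ with the set of $B$-orbits on $G/H$ and preserves closure relations. We use the letter $Q$ for orbits of the first kind and $Y$ for orbits of the second kind.

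\subsection{Regular embeddings}\label{ss:reg}
A \emph{colour} is a $B$-stable prime divisor of $G/H$. The open $B$-orbit is affine, so its complement in $G/H$ is the union of the colours. A \emph{regular embedding} of $G/H$ is a smooth projective $G$-variety $X$, containing $G/H$ as a dense orbit, in which no closure of a colour contains a $G$-orbit.

We use the following standard facts \cite[\S\S 29--30]{Ti}. Regular embeddings exist. The boundary $X\setminus G/H$ is a union of smooth prime divisors $X_1,\dots,X_r$ with normal crossings. The $G$-orbit closures are the nonempty intersections of the $X_i$, and each is a regular embedding of its open orbit. The group $B$ has finitely many orbits on $X$, and $X^T$ is finite.

\subsection{Cells}
Fix a cocharacter $\lambda$ of $T$ such that $\langle\lambda,\beta\rangle>0$ for all $\beta\in\Phi^+$ and $X^\lambda=X^T$. For $z\in X^T$, put
$$
X_z^+=\{x:\lim_{t\to0}\lambda(t)x=z\},\qquad X_z^-=\{x:\lim_{t\to\infty}\lambda(t)x=z\}.
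$$
By \cite{BB}, these are locally closed affine spaces. Their dimensions are the numbers of positive and of negative weights of $\lambda$ on $T_zX$, so they add up to $\dim X$. Since $\lambda(t)b\lambda(t)^{-1}$ has a limit in $T$ as $t\to0$ for every $b\in B$, the cell $X_z^+$ is $B$-stable. Likewise, $X_z^-$ is $B^-$-stable.

\section{The closure ordering for a spherical subgroup}\label{s:closure}

In this section, $H$ is any spherical subgroup and $X$ is a regular embedding of $G/H$. Closures are taken in $X$.

\subsection{Orbit closures are unions of cells}
The closure of a cell need not be a union of cells. We show that it is one whenever the cell meets $G/H$. The proof compares two dimension estimates.

\begin{lem}\label{l:kirwan}
Let $V\subset X$ be closed, irreducible and $T$-stable. Let $z\in V^T$, and put $V^\pm=V\cap X_z^\pm$. Then $\dim V\le\dim V^++\dim V^-$.
\end{lem}

\begin{proof}
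Choose a $T$-stable affine open set $\Omega\subset X$ in which $z$ is the only fixed point, and grade $\C[V\cap\Omega]$ by $\lambda$. The set $V^\pm$ consists of the points of $V\cap\Omega$ that have a limit in $\Omega$ as $t^{\pm1}\to0$. It is therefore closed in $V\cap\Omega$, and it is a cone with vertex $z$. For each sign, choose $\dim V^\pm$ homogeneous functions on $V^\pm$ whose only common zero is $z$, and lift them to homogeneous functions on $V\cap\Omega$.

Let $M$ be an irreducible component, through $z$, of the common zero set of all these lifts. Then $M$ is $\lambda$-stable, $M\cap V^\pm=\{z\}$, and
$$
\dim M\ge\dim V-\dim V^+-\dim V^-.
$$
Suppose that $\dim M>0$. Then $\C^\times$ acts nontrivially on $M$. The general fibres of the quotient map $M\to M/\!/\C^\times$ have positive dimension, and hence so does the fibre through $z$. That fibre consists of the points whose orbit closure contains $z$, so it equals $M\cap(V^+\cup V^-)=\{z\}$. This is a contradiction.
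\end{proof}

\begin{lem}\label{l:proper}
Let $Y\subset G/H$ be a $B$-orbit of codimension $c$, and let $C\subset X$ be locally closed and $B^-$-stable. If $\ol Y$ meets $C$, then $\dim(\ol Y\cap C)\le\dim C-c$.
\end{lem}

\begin{proof}
Let $O\subset X$ be a $G$-orbit, and let $Y_1\subset\ol Y\cap O$ be a $B$-orbit of codimension $d$ in $O$. We first show that $d\ge c$.

If $V\subset X$ is closed, irreducible and $B$-stable, then so is $P_\alpha V$, and $\dim P_\alpha V\le\dim V+1$. Unless $V$ is $G$-stable, equality holds for some $\alpha$. Hence there are minimal parabolic subgroups $P_1,\dots,P_d$ with $P_d\cdots P_1\ol{Y_1}=\ol O$. The closed irreducible $B$-stable set $P_d\cdots P_1\ol Y$ then contains $O$, meets $G/H$, and has codimension at least $c-d$. If $d<c$, it lies in the closure of a colour, which is impossible because $X$ is regular. Thus $\ol Y\cap O$ has codimension at least $c$ in $O$.

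By Kleiman's transversality theorem \cite{Kl}, for general $g\in G$ the set $\ol Y\cap O\cap gC$ is empty or has dimension at most $\dim(C\cap O)-c$. Since $BB^-$ is dense in $G$, we may take $g=bb^-$ with $b\in B$ and $b^-\in B^-$. The set is then $b(\ol Y\cap O\cap C)$. The lemma follows by taking the union over the finitely many $O$.
\end{proof}

\begin{thm}\label{thm:cells}
For every $B$-orbit $Y\subset G/H$, the closure $\ol Y$ is the union of the cells $X_z^+$ with $z\in\ol Y\cap X^T$.
\end{thm}

\begin{proof}
Every point of $\ol Y$ lies in such a cell, since $\ol Y$ is closed and $\lambda$-stable. Conversely, let $z\in\ol Y\cap X^T$, and let $c$ be the codimension of $Y$. Lemmas \ref{l:kirwan} and \ref{l:proper} give
$$
\dim(\ol Y\cap X_z^+)\ge(\dim X-c)-(\dim X_z^--c)=\dim X_z^+.
$$
Since $X_z^+$ is irreducible, it is contained in $\ol Y$.
\end{proof}

\subsection{The Bruhat graph}

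\begin{dfn}
The \emph{Bruhat graph} $\Gamma$ of $X$ has vertex set $X^T$. It has an arrow $z\to z'$ if there is an irreducible $T$-stable curve whose general point lies in $X_z^+\cap X_{z'}^-$. We write $z\rightsquigarrow z'$ if there is a directed path, possibly empty, from $z$ to $z'$. A vertex $z$ is \emph{admissible} if all weights of $\lambda$ on $T_zX/T_z(Gz)$ are positive.
\end{dfn}

The weight of $\lambda$ on an ample linearized line bundle is strictly monotone along arrows, so $\Gamma$ has no directed cycles.

\begin{thm}\label{thm:main}
Let $H$ be any spherical subgroup of $G$.
\begin{enumerate}
\item The map $z\mapsto Y_z:=X_z^+\cap G/H$ is a bijection from the admissible vertices to the $B$-orbits on $G/H$.
\item For admissible $z$, the closure $\ol{Y_z}$ is the union of the cells $X_{z'}^+$ with $z\rightsquigarrow z'$.
\item For admissible $z$ and $z'$, we have $Y_{z'}\subset\ol{Y_z}$ if and only if $z\rightsquigarrow z'$.
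\end{enumerate}
\end{thm}

The paths in (3) may pass through vertices that are not admissible. Part (1) is due to Brion and Luna \cite{BL}.

\begin{proof}
(1) The space $T_zX/T_z(Gz)$ is the sum of the normal lines to the divisors $X_i$ through $z$. For such a divisor, $X_z^+\cap X_i$ is the cell of $z$ in $X_i$. It has the same dimension as $X_z^+$ exactly when the normal weight is negative. A divisor $X_i$ that misses $z$ also misses $X_z^+$. Hence $X_z^+$ meets $G/H$ if and only if $z$ is admissible.

If $Y$ is a $B$-orbit in $X_z^+\cap G/H$, then $z\in\ol Y$. By Theorem \ref{thm:cells}, $Y$ is dense in $X_z^+$, so there is only one such orbit. Every $B$-orbit lies in some cell, and (1) follows.

(2) Put $V=\ol{Y_z}=\ol{X_z^+}$. If $z_1\in V^T$ and $z_1\to z_2$, then $z_2\in\ol{X_{z_1}^+}\subset V$ by Theorem \ref{thm:cells}. Thus $V$ contains every $z'$ with $z\rightsquigarrow z'$.

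Conversely, let $z'\in V^T$ with $z'\ne z$. Since $X_z^+$ is open and dense in $V$, we have $\dim(V\cap X_{z'}^+)<\dim V$. By Lemma \ref{l:kirwan}, the cone $V\cap X_{z'}^-$ has positive dimension. Removing its vertex and dividing by $\lambda(\C^\times)$ gives a nonempty projective $T$-variety, which has a fixed point. This fixed point is a $T$-stable curve in $V$, and it gives an arrow $z''\to z'$ with $z''\in V^T$. We repeat the argument with $z''$. As $\Gamma$ is finite and has no directed cycles, the process ends at $z$. Hence $V^T=\{z':z\rightsquigarrow z'\}$, and Theorem \ref{thm:cells} gives (2).

Part (3) follows from (1) and (2).
\end{proof}

\begin{rem}
Part (2) applies to the closure of any $G$-orbit in $X$, so it determines the closure relations among all $B$-orbits of $X$. The graph itself is assembled from small pieces. Every $T$-stable curve is fixed pointwise by a subtorus of codimension one. By \cite[\S 7]{Br97}, each component of the fixed locus of such a subtorus is a point, a projective line, a projective plane or a rational ruled surface.
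\end{rem}

\section{Strongly solvable subgroups}\label{s:solv}

In this section, $H\subset B$ is spherical. We construct a regular embedding of $G/H$ and compute its directed paths.

\subsection{The data attached to $H$}
The variety $M=B/H$ is smooth and affine, and it has a dense $T$-orbit \cite[\S 2]{GP}. Let $\D$ be its set of $T$-stable prime divisors. For $I\subset\D$, let $\U_I$ be the $T$-orbit that lies in exactly the divisors not in $I$. By the Bruhat decomposition, every $B$-orbit on $G/H$ has the form
$$
Y_{w,I}=B\dot w\,\U_I,\qquad w\in W,\ I\subset\D .
$$
Gandini and Pezzini determine which pairs give the same orbit. Our criterion applies to all pairs.

Let $\Sigma$ be the set of simple roots $\alpha$ such that $U_\alpha$ acts nontrivially on $M$. Let $x^\mu$ denote the character $\mu$ viewed as a function on the open $T$-orbit, and let $\langle\rho_D,\mu\rangle$ be its order of vanishing along $D\in\D$. We use Demazure's description of additive groups acting on toric varieties (\cite{De}; see also \cite[\S 1.2]{GP}, where the signs are opposite). For $\alpha\in\Sigma$, exactly one divisor $D(\alpha)\in\D$ is not $U_\alpha$-stable, and
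$$
\langle\rho_{D(\alpha)},\alpha\rangle=1,\qquad\langle\rho_D,\alpha\rangle\le0\ \text{ for }D\ne D(\alpha).
$$
Up to a scalar, $U_\alpha$ acts through the derivation
\begin{equation}\label{eq:der}
\partial_\alpha(x^\mu)=\langle\rho_{D(\alpha)},\mu\rangle\,x^{\mu-\alpha}.
\end{equation}
The group $B$ is generated by $T$ and the simple root subgroups, and it is transitive on $M$. Hence the \emph{blocks} $\Sigma_D=\{\alpha\in\Sigma:D(\alpha)=D\}$ are nonempty.

We make one reduction. The group $T_0=\bigcap_{\alpha\in\Sigma}\ker\alpha\subset T$ contains the kernel of the $T$-action on $M$. Its action on $M$ commutes with that of $B$, so it normalizes $H$. Each $\U_I$ is the full preimage of its image in $M/T_0=B/HT_0$. Replacing $H$ by $HT_0$ therefore changes neither $\D$, nor the blocks, nor the poset of orbits $Y_{w,I}$. We make this replacement. The torus acting faithfully on $M$ then has character lattice $\Z\Sigma$. Let $(\varpi_\alpha)_{\alpha\in\Sigma}$ be the basis dual to $\Sigma$. The matrix $(\langle\rho_D,\alpha\rangle)$ is the only information about $H$ that we will use.

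\begin{lem}\label{l:order}
The divisors can be numbered $D_1,\dots,D_k$ so that $\langle\rho_{D_j},\alpha\rangle=0$ whenever $\alpha\in\Sigma_{D_i}$ and $i<j$.
\end{lem}

\begin{proof}
Otherwise there is a periodic sequence $\alpha_1,\alpha_2,\dots$ in $\Sigma$ such that $\langle\rho_{D(\alpha_{i+1})},\alpha_i\rangle<0$ for all $i$. Let $f\in\C[M]$ be a monomial vanishing on $D(\alpha_1)$. By \eqref{eq:der} and induction, $\partial_{\alpha_i}\cdots\partial_{\alpha_1}f$ is a nonzero monomial vanishing on $D(\alpha_{i+1})$ for every $i$. This is impossible, since $\C[M]$ is a rational module for the unipotent group $U$.
\end{proof}

\begin{dfn}
A \emph{transversal} is a subset $A\subset\Sigma$ that meets each block at most once. By Lemma \ref{l:order}, the matrix $(\langle\rho_{D(\alpha)},\gamma\rangle)_{\alpha,\gamma\in A}$ is unitriangular. If $A$ meets $\Sigma_D$, let $\psi_{A,D}$ be the unique element of $\Z A$ such that
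$$
\langle\rho_{D(\alpha)},\psi_{A,D}\rangle=\delta_{D,D(\alpha)}\quad\text{for all }\alpha\in A.
$$
If $A$ does not meet $\Sigma_D$, put $\psi_{A,D}=0$. Two transversals are \emph{$D$-adjacent} if they are distinct and agree outside $\Sigma_D$.
\end{dfn}

\subsection{A regular embedding}
For a transversal $A$, let $\sigma_A$ be the cone generated by the $\rho_{D(\alpha)}$ with $\alpha\in A$ and the $-\varpi_\gamma$ with $\gamma\in\Sigma\setminus A$.

\begin{prop}\label{p:Z}
The cones $\sigma_A$ are the maximal cones of the fan of a smooth projective toric variety $Z\supset M$. Let $p_A\in Z$ be the fixed point corresponding to $\sigma_A$.
\begin{enumerate}
\item The $B$-action extends to $Z$, and $X=G\times^BZ$ is a regular embedding of $G/H$.
\item The $T$-stable curves of $Z$ join the points $p_A,p_{A'}$ with $A,A'$ $D$-adjacent for some $D$. The tangent weight of such a curve at $p_A$ is $\psi_{A,D}-\psi_{A',D}$.
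\item For $\beta\in\Phi^+$, the group $U_\beta$ moves $p_A$ if and only if $\beta=\psi_{A,D}$ for some $D$. In that case, $\ol{U_\beta p_A}$ joins $p_A$ to $p_{A\setminus\Sigma_D}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{l:order}, the vector $\rho_{D_j}-\sum_{\alpha\in\Sigma_{D_j}}\varpi_\alpha$ lies in the span of the $\varpi_\gamma$ with $\gamma$ in blocks of index greater than $j$. Thus the cones form the fan of a tower of $k$ projective bundles, each obtained from a sum of line bundles. The cone generated by all the $\rho_D$ belongs to this fan and defines $M$. The complement $Z\setminus M$ is the union of the divisors $Z_\gamma$ corresponding to the rays $-\varpi_\gamma$.

(1) Each $\alpha\in\Sigma$ pairs to $1$ with $\rho_{D(\alpha)}$ and nonpositively with all other rays of the complete fan. By \cite{De}, the $U_\alpha$-action extends to $Z$. Hence the $B$-action extends, and $X$ is a smooth projective embedding of $G/H$.

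Let $A\ne\emptyset$, and let $\alpha$ be the element of $A$ in the block of smallest index. Then $\alpha$ pairs to zero with every generator of $\sigma_A$ other than $\rho_{D(\alpha)}$, so the vector field \eqref{eq:der} is nonzero at $p_A$. It follows that $p_\emptyset$ is the only $B$-fixed point of $Z$, and that $O=G\times^B\{p_\emptyset\}$ is the only closed $G$-orbit of $X$.

The part of $X$ over the open Schubert cell is $U\times Z$. The closure of a colour either misses this open set, or meets it in $U\times\ol D$ for some $D\in\D$. Since $p_\emptyset\notin\ol D$, it does not contain $O$. Hence it contains no $G$-orbit.

(2) The cones $\sigma_A$ and $\sigma_{A'}$ share a facet exactly when $A$ and $A'$ are $D$-adjacent for some $D$. The character $\psi_{A,D}-\psi_{A',D}$ vanishes on that facet. It pairs to $1$ with the remaining generator of $\sigma_A$. Indeed, this generator is $\rho_D$ if $A'\subset A$. Otherwise it is $-\varpi_\gamma$ with $\{\gamma\}=A'\setminus A$, and $\gamma$ has coefficient $1$ in $\psi_{A',D}$.

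(3) The boundary divisors of $X$ are the $G\times^BZ_\gamma$. By Section \ref{ss:reg}, the orbit $Bp_A$ is open in $\bigcap_{\gamma\notin A}Z_\gamma$. The tangent weights of this intersection at $p_A$ are the nonzero $\psi_{A,D}$. The tangent weights of $Bp_A$ are the positive roots $\beta$ for which $U_\beta$ moves $p_A$. So these two sets agree, and the last assertion follows from (2).
\end{proof}

\subsection{The closure ordering}
For $\beta\in\Phi^+$, let $\tau_\beta$ be the involution of the set of transversals that exchanges $A$ and $A\setminus\Sigma_D$ whenever $\psi_{A,D}=\beta$, and fixes all other transversals. It is well defined because the tangent weights at each $p_A$ are linearly independent. Choose a regular dominant cocharacter $\lambda$ that pairs nontrivially with all $W$-conjugates of the weights in Proposition \ref{p:Z}(2). Then $X^\lambda=X^T$.

\begin{dfn}
The vertices of the graph $\Gamma_H$ are the pairs $(w,A)$ with $w\in W$ and $A$ a transversal. Its arrows are:
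\begin{enumerate}
\item[(a)] $(w,A)\to(w,A')$, if $A,A'$ are $D$-adjacent and $\langle\lambda,w(\psi_{A,D}-\psi_{A',D})\rangle>0$;
\item[(b)] $(w,A)\to(ws_\beta,\tau_\beta A)$, if $\beta\in\Phi^+$ and $w\beta\notin\Phi^+$.
\end{enumerate}
Given $(w,I)$, consider the vertices $(w,A)$ such that $A$ meets $\Sigma_D$ for every $D\notin I$. We denote by $z(w,I)$ the unique one that receives no arrow from the others.
\end{dfn}

The transversals just considered index the fixed points of the smooth toric variety $\ol{\U_I}\subset Z$. So $z(w,I)$ exists and is unique: it records the fixed point whose cell for $w^{-1}\lambda$ is open in $\ol{\U_I}$.

\begin{thm}\label{thm:solv}
Let $H\subset B$ be spherical. Then $Y_{v,J}\subset\ol{Y_{w,I}}$ if and only if $\Gamma_H$ has a directed path from $z(w,I)$ to $z(v,J)$.
\end{thm}

\begin{proof}
Identify $(w,A)$ with the fixed point $[\dot w,p_A]\in X$. For $u\in\U_I$, we have $\lambda(t)[\dot w,u]=[\dot w,(w^{-1}\lambda)(t)u]$, which tends to $z(w,I)$ as $t\to0$. Thus $Y_{w,I}=Y_{z(w,I)}$. By Theorem \ref{thm:main}, it remains to show that $\Gamma$ and $\Gamma_H$ define the same relation $\rightsquigarrow$.

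The $T$-stable curves in the fibres of $X\to\B$ give exactly the arrows (a). Any other $T$-stable curve maps onto a $T$-stable curve of $\B$. This image is directed from some $w$ to $ws_\beta$, where $\beta\in\Phi^+$ and $w\beta\notin\Phi^+$. Put $S=(\ker\beta)^\circ$, $L=Z_G(S)$ and $B_L=B\cap L$. Our curve is fixed pointwise by $\dot wS\dot w^{-1}$, so it lies in $\dot wF$, where $F=L\times^{B_L}E$ for a component $E$ of $Z^S$. The component $E$ is a point or a $T$-stable curve.

If $E=\{p_A\}$, then $\tau_\beta A=A$, and $\dot wF$ is a curve giving an arrow (b). Now let $E$ be a curve with fixed points $p_A$ and $p_{A'}$, so that $F$ is a ruled surface. There are two cases.

\emph{Case I: $U_\beta$ acts trivially on $E$.} Then $\tau_\beta$ fixes $A$ and $A'$. The curves $L\times^{B_L}\{p_A\}$ and $L\times^{B_L}\{p_{A'}\}$ are disjoint $T$-stable sections of $F$.

\emph{Case II: $U_\beta$ acts nontrivially on $E$.} Then $\tau_\beta$ exchanges $A$ and $A'$, and $E\cong L/B_L$ as a $B_L$-variety. The map $[l,y]\mapsto(lB_L,ly)$ identifies $F$ with $L/B_L\times L/B_L$. The two $T$-stable sections on which the second coordinate is constant join $[1,p_A]$ to $[\dot s_\beta,p_{A'}]$ and $[1,p_{A'}]$ to $[\dot s_\beta,p_A]$.

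In both cases, the two sections give arrows (b), and all arrows (b) arise from some $E$ in this way. Together with the two $T$-stable fibres, the sections form the boundary of a toric structure on $\dot wF$ in which $T$ acts through the big torus. Every other $T$-stable curve in $\dot wF$ meets the big torus. It therefore runs from the source of this quadrilateral to its sink, and these are already joined by a directed path along the boundary.
\end{proof}

\section{The monoid action and the orbits of $B_{n-1}$}\label{s:monoid}

\subsection{Richardson--Springer orders}
In this section, $H$ is a connected spherical subgroup. For $\alpha\in\Pi$, we call the fibres of $\pi_\alpha:\B\to G/P_\alpha$ the \emph{$\alpha$-lines}. For $Q\in H\backslash\B$, let $m(s_\alpha)*Q$ be the open orbit in $\pi_\alpha^{-1}\pi_\alpha(Q)$. If $Q$ is not open, then $\dim m(s_\alpha)*Q=\dim Q+1$ for some $\alpha$. Given a partial order $\preceq$ on $H\backslash\B$, let $L(Q)$ be the union of the orbits $Q'\preceq Q$.

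\begin{dfn}\label{d:RS}
The order $\preceq$ is an \emph{RS order} if the following hold for all orbits $Q,Q'$ and all $s=s_\alpha$ with $\alpha\in\Pi$:
\begin{enumerate}
\item $Q\preceq m(s)*Q$;
\item $Q'\preceq Q$ implies $m(s)*Q'\preceq m(s)*Q$;
\item $Q'\prec Q$ implies $\dim Q'<\dim Q$;
\item $L(m(s)*Q)=\pi_\alpha^{-1}\pi_\alpha(L(Q))$.
\end{enumerate}
\end{dfn}

These are the compatibility conditions and the one-step property of \cite{RS} (see \cite[Section 6.1]{CE}). Conditions (1) and (2) follow from (4). The closure ordering is an RS order. Timashev's conjecture asserts that there is no other.

For a closed set $C\subset\B$, let $C^\alpha$ be the union of the $\alpha$-lines contained in $C$. It is closed.

\begin{lem}\label{l:test}
Let $\preceq$ be an RS order. Let $\mathcal C$ be a collection of closed $H$-stable subsets of $\B$ such that, for all $C\in\mathcal C$ and $\alpha\in\Pi$:
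\begin{enumerate}
\item[(i)] $Q\subset C$ implies $L(Q)\subset C$;
\item[(ii)] an $\alpha$-line that meets $C$ in two points is contained in $C$;
\item[(iii)] $C^\alpha$ is a finite union of intersections of members of $\mathcal C$.
\end{enumerate}
Suppose also that
\begin{enumerate}
\item[(iv)] every non-open orbit lies in a member of $\mathcal C$ other than $\B$.
\end{enumerate}
Then $Q'\preceq Q$ if and only if every member of $\mathcal C$ containing $Q$ contains $Q'$.
\end{lem}

\begin{proof}
Write $Q'\sqsubseteq Q$ for the second condition. By (i), $Q'\preceq Q$ implies $Q'\sqsubseteq Q$. We prove the converse for all $Q$ by descending induction on $\dim Q'$. If $Q'$ is open, then (iv) gives $Q=Q'$. Otherwise, choose $s=s_\alpha$ with $\dim m(s)*Q'>\dim Q'$.

Let $C\in\mathcal C$ contain $m(s)*Q$. Then $Q\subset C^\alpha$. By (iii), $Q'\subset C^\alpha$, so $m(s)*Q'\subset C$. Thus $m(s)*Q'\sqsubseteq m(s)*Q$, and by induction $m(s)*Q'\preceq m(s)*Q$. By Definition \ref{d:RS}(4), there is an orbit $Q''\preceq Q$ with $\pi_\alpha(Q'')=\pi_\alpha(Q')$.

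If $Q''=Q'$, we are done. If not, each $\alpha$-line meeting $Q'$ also meets $Q''$, at a different point. A member of $\mathcal C$ containing $Q$ contains both $Q'$ and $Q''$, so by (ii) it contains $m(s)*Q'$. By induction, $m(s)*Q'\preceq Q$. Hence $Q'\preceq Q$.
\end{proof}

Let $B'$ be any Borel subgroup. An $\alpha$-line meets exactly two $B'$-orbits, and it meets one of them in a single point. Hence closed $B'$-stable sets satisfy (ii). They also form a collection satisfying (iii), since $C^\alpha$ is closed and $B'$-stable whenever $C$ is.

\begin{prop}\label{p:unique}
Suppose that $H$ lies in Borel subgroups $B^1,\dots,B^k$ whose open orbits on $\B$ intersect in a single $H$-orbit. Then the closure ordering is the only RS order, and $Q'\subset\ol Q$ if and only if $B^iQ'\subset\ol{B^iQ}$ for all $i$.
\end{prop}

\begin{proof}
Let $\preceq$ be an RS order, and let $\mathcal C$ consist of the closed sets that are stable under some $B^i$. Conditions (ii)--(iv) hold. The fixed point $Q_i$ of $B^i$ is an $H$-orbit, and $L(Q_i)=Q_i$ by Definition \ref{d:RS}(3). Every Schubert variety for $B^i$ is obtained from $Q_i$ by a sequence of operations $\pi_\alpha^{-1}\pi_\alpha$. By Definition \ref{d:RS}(4), it has the form $L(Q)$, which gives (i). Lemma \ref{l:test} now describes $\preceq$ by the stated condition, which does not depend on $\preceq$.
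\end{proof}

By \cite[Theorem 1.1]{CE24}, the hypothesis holds for $B_{n-1}\subset GL(n)$ with $k=2$. In this case, the second assertion is \cite[Theorem 1.2]{CE24}, now obtained without Magyar's theorem.

\subsection{The orthogonal case}
Let $V_2\subset V_3\subset\cdots$ be nondegenerate quadratic spaces with $\dim V_m=m$. The flag variety $\B_m$ of $SO(m)=SO(V_m)$ consists of the isotropic flags $F_1\subset\dots\subset F_{\lfloor(m-1)/2\rfloor}$ in $V_m$. Let $W_m$ be the Weyl group of $SO(m)$. The relative position $\pos(F,F')\in W_m$ labels the $SO(m)$-orbit of a pair of flags, and the Bruhat order is the closure ordering on these orbits.

We use two equivariant embeddings.
\begin{itemize}
\item The map $\iota:\B_m\to\B_{m+1}$ leaves the flag unchanged if $m$ is odd. If $m$ is even, it appends the maximal isotropic subspace of $V_m$ that contains the flag and belongs to a fixed one of the two families.
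\item The map $\kappa:\B_{m-1}\to\B_{m+1}$ sends $E$ to $(\C f\subset\C f+E_1\subset\C f+E_2\subset\cdots)$. Here $f$ is a fixed nonzero isotropic vector of $V_{m+1}$ orthogonal to $V_{m-1}$.
\end{itemize}
Let $B_{n-1}\subset SO(n-1)$ be the stabilizer of $E\in\B_{n-1}$. For an orbit $Q=B_{n-1}\cdot F$ in $\B_n$, put
$$
\Sh(Q)=\big(\pos(\iota E,F),\ \pos(\kappa E,\iota F)\big)\in W_n\times W_{n+1}.
$$
We may also regard $\Sh$ as a function on the $SO(n-1)$-orbits of pairs $(E,F)$.

\begin{thm}\label{thm:ortho}
Let $n\ge3$, and let $Q,Q'$ be $B_{n-1}$-orbits on $\B_n$. Then $Q'\subset\ol Q$ if and only if $\Sh(Q')\le\Sh(Q)$ in the product of the Bruhat orders. In particular, $\Sh$ is injective.
\end{thm}

\begin{proof}
The condition is necessary by continuity. We prove that it is sufficient.

\emph{Case I: $n=2\ell+1$.} Let $B\subset SO(n)$ and $\tilde B\subset SO(n+1)$ be the stabilizers of $\iota E$ and $\kappa E$. Both contain $H=B_{n-1}$. Let $p_1,\dots,p_{\ell+1}$ be the projections of $\B_{n+1}$ to the quotients by maximal parabolic subgroups, and let $\tilde\alpha_j$ be the corresponding simple roots. Thus $p_j(F)=F_j$ for $j<\ell$, while $p_\ell(F)$ and $p_{\ell+1}(F)$ are the two maximal isotropic subspaces containing $F_\ell$.

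Let $\mathcal C$ consist of the closed $B$-stable subsets of $\B_n$, together with the sets $\iota^{-1}p_j^{-1}(\Omega)$ for $\Omega$ closed and $\tilde B$-stable. It suffices to verify the hypotheses of Lemma \ref{l:test} for the closure ordering, for which (i) is clear.

By Deodhar's criterion \cite[\S 2.6]{BjB}, a Schubert variety in $\B_{n+1}$ is the intersection of the preimages of its images under the $p_j$. Hence:
\begin{equation}\label{eq:deo}
\parbox{0.8\textwidth}{if $\tilde C\subset\B_{n+1}$ is closed and $\tilde B$-stable, then $\iota^{-1}(\tilde C)$ is a finite union of intersections of members of $\mathcal C$.}
\end{equation}

The map $p_j\iota$ contracts every $\alpha_i$-line with $i\ne\min(j,\ell)$. For $i=\min(j,\ell)$, it maps the $\alpha_i$-line through $F$ bijectively onto the image under $p_j$ of the $\tilde\alpha_j$-line through $\iota F$. This is clear for $j<\ell$. For $j\ge\ell$, pass to $F_{\ell-1}^\perp/F_{\ell-1}$. The assertion becomes the fact that a smooth plane section of a smooth quadric surface meets each line of either ruling exactly once.

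Now let $C=\iota^{-1}(\tilde C)$ with $\tilde C=p_j^{-1}(\Omega)$. By the previous paragraph, (ii) for $C$ follows from (ii) for $\tilde C$. Moreover, $C^{\alpha_i}$ is either $C$ or $\iota^{-1}(\tilde C^{\tilde\alpha_j})$, so \eqref{eq:deo} gives (iii).

It remains to check (iv). An orbit outside the open $B$-orbit lies in a proper closed $B$-stable set, so we consider the open $B$-orbit. Choose a basis $e_{-\ell},\dots,e_\ell$ of $V_n$ with $\langle e_i,e_j\rangle=\delta_{i,-j}$, such that $e_0\perp V_{n-1}$ and $(\iota E)_k=\langle e_1,\dots,e_k\rangle$. Then $H$ is the stabilizer of $e_0$ in $B$. We may scale $f$ so that $f-e_0\perp V_n$.

A flag in the open $B$-orbit is $F=uF^-$ with $u\in U$ and $F^-_k=\langle e_{-1},\dots,e_{-k}\rangle$. Write
$$
u^{-1}e_0=e_0+c_1e_1+\dots+c_\ell e_\ell .
$$
Every vector $(c_k)$ occurs. Suppose that $u$ and $u'$ both have all their $c_k$ nonzero. Then $tu^{-1}e_0=(u')^{-1}e_0$ for some diagonal $t$, and $u'tu^{-1}\in H$ carries $uF^-$ to $u'F^-$. These flags therefore form the open $H$-orbit.

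On the other hand, $F_k\cap E_{k-1}^\perp=\C ue_{-k}$ and $\langle ue_{-k},f\rangle=c_k$. So $c_k=0$ if and only if $F_k\cap(\kappa E)_k^\perp\ne0$. This is a closed $\tilde B$-stable condition on $\iota F$, and it defines a proper subset of $\B_n$. By \eqref{eq:deo}, every orbit satisfying it lies in a member of $\mathcal C$ other than $\B_n$. This proves (iv).

\emph{Case II: $n$ is even.} The isotropic lines of $V_{n+1}$ not contained in $V_n$ form the homogeneous space $SO(n)/SO(n-1)$, with base point $\C f$. The flags beginning with such a line form an open subset of $\B_{n+1}$, isomorphic to $SO(n)\times^{SO(n-1)}\kappa(\B_{n-1})$. Therefore $(E,F)\mapsto(F,\kappa E)$ induces an embedding of posets
$$
SO(n-1)\backslash(\B_{n-1}\times\B_n)\hookrightarrow SO(n)\backslash(\B_n\times\B_{n+1}).
$$
By Case I, the order on the right is detected by $\pos(\iota F,\kappa E)$ and $\pos(\kappa F,\iota\kappa E)$. The first is the inverse of the second component of $\Sh$. It thus suffices to show that $\pos(\kappa F,\iota\kappa E)$ is an order-preserving function of $\pos(F,\iota E)$.

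Let $f'\in V_{n+2}$ be the isotropic vector used to define $\kappa F$. Both $f$ and $f'$ have a nonzero component along the line $V_{n+1}\cap V_n^\perp$, and $\langle f,f'\rangle\ne0$. Projection along $f'$ gives an isometry $\theta$ from $V_n$ onto $\{f,f'\}^\perp\subset V_{n+2}$, which is the identity on $V_{n-1}$. Consider the morphism $\B_n\times\B_n\to\B_{n+2}\times\B_{n+2}$ given by
$$
(F,F')\mapsto\big((\C f'\subset\C f'+\theta F_1\subset\cdots),\ (\C f\subset\C f+\theta F'_1\subset\cdots)\big).
$$
It is equivariant for the embedding $SO(n)\to SO(n+2)$ defined by $\theta$, so it induces an order-preserving map $W_n\to W_{n+2}$. It sends $(F,\iota E)$ to $(\kappa F,\iota\kappa E)$, as required.
\end{proof}

\subsection{A counterexample to Timashev's conjecture}
The analogue for $SO(n)$ of the uniqueness in Proposition \ref{p:unique} is false.

\begin{thm}\label{thm:counter}
Let $G=SO(5)$, and let $H=B_4$ be a Borel subgroup of $SO(4)$. There is an RS order on $H\backslash\B_5$ that differs from the closure ordering.
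\end{thm}

\begin{proof}
We use the graph of the $17$ orbits in \cite[Example 7.3]{CE}, where $(v\subset v')$ denotes the flag $\C v\subset\C v+\C v'$. The simple roots are $\alpha$ and $\beta$. An $\alpha$-line is obtained by fixing $F_2$, and a $\beta$-line by fixing $F_1$. Consider the following orbits, whose subscripts are their dimensions:
\begin{align*}
R_0&=H\cdot(e_1\subset e_2),&R_1&=H\cdot(e_2\subset e_1),\\
S_1&=H\cdot(e_2\subset e_{-1}),&S_2&=H\cdot(e_{-1}\subset e_2).
\end{align*}
The closure $\ol{S_2}$ is the closed $SO(4)$-orbit of flags with $F_2$ in one of the two families of isotropic planes of $V_4$. The curve $\ol{S_1}$ consists of $S_1$ and the point $(e_1\subset e_{-2})$. The curve $\ol{R_1}$ is the $\alpha$-line through $R_0$, and it lies in the other closed $SO(4)$-orbit. Put
$$
L(S_1)=\ol{S_1}\cup R_0,\qquad L(S_2)=\ol{S_2}\cup\ol{R_1},\qquad L(Q)=\ol Q\ \text{ for all other }Q,
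$$
and declare $Q'\preceq Q$ if $Q'\subset L(Q)$. This relation differs from the closure ordering and satisfies Definition \ref{d:RS}(3).

We check transitivity. All the sets $L(Q)$ are closed, and $L(S_1)\subset L(S_2)$. So it suffices to show that if $Q\ne S_1,S_2$ and $S_1\subset\ol Q$, then $R_1\subset\ol Q$. Such an orbit has dimension at least two. It is not $H\cdot(e_{-2}\subset\hat e_1)$, since $F_1\subset\langle e_1,e_{-2}\rangle$ on the closure of that orbit. The graph in \cite{CE} shows that each of the eight remaining orbits of dimension at least two has $R_1$ in its closure.

We check Definition \ref{d:RS}(4). The set $\ol{S_2}$ contains no $\beta$-line, and $\ol{S_1}$ contains no $\alpha$-line. Moreover, $\pi_\alpha^{-1}\pi_\alpha(S_1)=S_1\cup S_2$. Thus $m(s)*Q\in\{S_1,S_2\}$ exactly when $s=s_\alpha$ and $Q\in\{S_1,S_2\}$. We therefore need only consider $Q=S_1$ and $Q=S_2$. For $\alpha$, we have
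$$
\pi_\alpha^{-1}\pi_\alpha(L(S_1))=\pi_\alpha^{-1}\pi_\alpha(L(S_2))=L(S_2).
$$
For $\beta$, we need $\pi_\beta(L(S_i))=\pi_\beta(\ol{S_i})$, which says that the added flags contribute no new lines $F_1$. This holds because $\C e_1$ occurs on $\ol{S_1}$, and every isotropic line of $V_4$ occurs on $\ol{S_2}$.
\end{proof}

\section{Examples of Bruhat graphs}\label{s:graphs}

\begin{exam}
Let $H=GL(n-1)\times GL(1)\subset GL(n)$ and $X=\PP(\C^n)\times\PP((\C^n)^*)$. The boundary is the incidence divisor. The vertices are the pairs $(i,j)=([e_i],[e_j^*])$, and $(i,j)\rightsquigarrow(i',j')$ if and only if $i'\le i$ and $j'\ge j$. For $i\ne j$, the normal weight at $(i,j)$ is $\epsilon_j-\epsilon_i$, so the admissible vertices are those with $j\le i$. Theorem \ref{thm:main} recovers the familiar ordering of these orbits by inclusion of the intervals $[j,i]$.
\end{exam}

\begin{exam}
We take Luna's example from \cite[\S 1, Example 2]{Br01}. Let $G=SL(2)^k$. Let $H$ consist of the $k$-tuples of upper triangular matrices with equal diagonals whose upper right entries sum to zero. For each proper subset $J$ of $J_0=\{1,\dots,k\}$, there is an orbit $Q_J\subset(\PP^1)^k$ on which exactly the coordinates in $J$ are finite. The cell $\C^k$ splits into the hyperplane $Q_0=\{\sum x_i=0\}$ and its complement. The orbit $Q_0$ has dimension $k-1$ but is minimal for the monoid action, so for $k\ge2$ the recursion of \cite{RS} does not give its closure.

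Here $\Sigma=\Pi$ is a single block $\Sigma_D$, and $\psi_{\{\alpha_i\},D}=\alpha_i$. Identify $W$ with the set of subsets of $J_0$. Write $(J,i)$ for the vertex $(J,\{\alpha_i\})$ and $(J,0)$ for $(J,\emptyset)$. Choose $\lambda$ so that $a_i=\langle\lambda,\alpha_i\rangle$ satisfies $0<a_1<\dots<a_k$. Put $h_J(0)=0$, and for $i\ge1$ put $h_J(i)=-a_i$ if $i\in J$ and $h_J(i)=a_i$ otherwise. The arrows of $\Gamma_H$ are
$$
(J,i)\to(J,i')\ \text{ if }h_J(i)>h_J(i'),\qquad (J,i)\to(J\setminus\{j\},\tau_j(i))\ \text{ if }j\in J,
$$
where $\tau_j$ exchanges $0$ and $j$.

The orbit $Q_J$ has vertex $(J,\max(J_0\setminus J))$. The orbit $Q_0$ has vertex $(J_0,1)$, and the open orbit has vertex $(J_0,0)$. The vertex $(J_0\setminus\{j\},j)$ receives an arrow only from $(J_0,0)$, so it cannot be reached from $(J_0,1)$. For $j<j'$, however, there is a path
$$
(J_0,1)\rightsquigarrow(J_0,j)\to(J_0\setminus\{j\},0)\to(J_0\setminus\{j,j'\},j').
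$$
By Theorem \ref{thm:solv}, $Q_J\subset\ol{Q_0}$ if and only if $|J|\le k-2$, in agreement with a direct computation. The intermediate vertices $(J_0,j)$ for $j>1$ and $(J_0\setminus\{j\},0)$ correspond to no orbit.
\end{exam}

\end{document}
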